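# Closed-form maximum likelihood estimation, exponential families and the Cauchy family on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which analytic models have a maximum likelihood estimator in closed form. A closed form may use a bounded number of single or multiple sums over the sample, with arbitrary differentiable summands that may depend on the earlier sums, followed by an arbitrary function. Such a form exists for all large samples if and only if the model is an exponential family, possibly curved. With single sums, the least number required equals the order of the family. For models with a rational score, an expression by radicals at one large sample size also forces an exponential family. For the Cauchy family on a sphere of any dimension, we give the estimator explicitly for four observations and show that it is not expressible by radicals for five or more. The circular case proves a conjecture of Okamura and Otobe.

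## 1 Introduction

The subject of this paper is the likelihood equation

$$\sum_{j=1}^n s(x_j,\theta)=0,\qquad s(x,\theta)=\frac{\partial}{\partial\theta}\log f(x;\theta),\tag{1}$$

and the question of when it can be solved in closed form. Our starting point is the spherical Cauchy density

$$f(y;\phi)\propto\left(\frac{1-\|\phi\|^2}{\|y-\phi\|^2}\right)^d,\qquad y\in S^d,\ \|\phi\|<1.\tag{2}$$

Kato and McCullagh (2015) solved (1) for this family when $n\le3$ and left $n\geq4$ open. They contrasted it with the von Mises–Fisher family, which is exponential and has a closed-form estimator for every $n$. We show that this contrast is an instance of a general law.

Two classical results point towards such a law. The theorem of Darmois (1935), Koopman (1936) and Pitman (1936) says that a sufficient statistic of bounded dimension forces an exponential family. It does not apply here, because the maximum likelihood estimator has bounded dimension in every parametric model and is rarely sufficient. The characterizations of Gauss and of Poincaré (1912) treat an estimator equal to a sample mean; see Duerinckx et al. (2014) for later work.

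Impossibility results have otherwise been obtained model by model (Geiger et al., 2006; Gross et al., 2012; Améndola et al., 2016). For the univariate Cauchy family, Ferguson (1978) and McCullagh (1996) gave formulae for $n=3,4$. Okamura and Otobe (2021) excluded radicals for $n=5,6,7$ by computer algebra and conjectured the same for every $n\ge5$.

The closest work on formulae with arbitrary functions concerns computation. Following Abelson (1980), Luo and Tsitsiklis (1991) found how many smooth messages two processors must exchange to solve a polynomial equation whose coefficients are sums of their inputs. Syed et al. (2026) bound the number of non-adaptive multiple sums needed to approximate all symmetric functions. To our knowledge, the models with a closed-form maximum likelihood estimator have not been characterized.

Our results are as follows:

1. A formula with boundedly many sums exists if and only if the family is exponential.
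2. The least number of single sums equals the order of the family, and is at least $n/2$ for a non-exponential family.
3. Any function of the estimator that has a closed form is a method of moments estimator.
4. For a rational score, solvability by radicals at one large $n$ implies an exponential family.
5. For (2), the estimator is expressible by radicals when $n=3,4$ and for no larger $n$.

Throughout, analytic means real-analytic, $\mathcal X$ is a connected analytic manifold, and $\Theta\subset\mathbb R^p$ is open and connected. For $A\subset\{1,\dots,n\}$ we write $x_A=(x_j)_{j\in A}$. All proofs are in the Supplementary Material.

## 2 Formulae built from sums

### 2.1 Models and estimators

We assume that $\ell(x,\theta)=\log f(x;\theta)$ is analytic on $\mathcal X\times\Theta$, and that

$$1,\ s_1(\cdot,\theta),\dots,s_p(\cdot,\theta)\ \text{ are linearly independent for each }\theta.\tag{3}$$

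Condition (3) holds when the Fisher information is nonsingular. The family is *exponential of order $K$* if

$$\ell(x,\theta)=b(x)+\eta_0(\theta)+\sum_{i=1}^K\eta_i(\theta)t_i(x)$$

with $K$ finite and minimal. Curved families, for which $K>p$, are included.

**Definition 1.** A *regular maximum likelihood estimator* is a continuous solution $\hat\theta$ of (1) on a non-empty open set $\Omega\subset\mathcal X^n$ whose observed information $J$ is positive definite.

By the implicit function theorem, such an estimator is analytic and

$$d\hat\theta=J^{-1}\sum_{j=1}^n d_xs(x_j,\hat\theta)\,dx_j.\tag{4}$$

The proofs for this section use only analyticity, (3) and (4). They therefore apply to M-estimators as well, and an analytic penalty depending on $\theta$ alone may be added to the criterion.

### 2.2 Closed forms

**Definition 2.** An *$(m,k)$-scheme* on $\Omega$, where $m,k\geq1$, is a vector $T=(T_1,\dots,T_m)$ of statistics of the form

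$$T_r(x)=\sum_{|A|\le k}h_{r,A}\{x_A;T_1(x),\dots,T_{r-1}(x)\},$$

where the $h_{r,A}$ are $C^1$ functions. A statistic has an *$(m,k)$-formula* on $\Omega$ if it equals $g(T)$ there for some such scheme and some function $g$.

All these functions may depend on $n$ and on the model, and $g$ is unrestricted. Thus every special function, and every inverse of one, is available. The definition covers moments and U-statistics. On an open set where the ordering of the sample is fixed, it covers quantiles and linear combinations of order statistics. It also covers any fixed number of Newton or scoring steps from such a starting value.

**Theorem 1.** *If the family is exponential of order $K$, every regular maximum likelihood estimator has a $(K,1)$-formula near each sample.*

*If the family is not exponential, then for each $k$ there is a constant $C$, depending only on $k$ and the family, with the following property. When $n\ge Cm^{2k+2}$, no regular maximum likelihood estimator has an $(m,k)$-formula on any non-empty open set.*

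A formula with a fixed number of sums, valid for infinitely many $n$, therefore exists only in exponential families. We do not claim that the exponent $2k+2$ is best possible. For single sums, however, the count is exact.

**Theorem 2.** *Suppose that, for one sample size $n\geq2m+1$, a regular maximum likelihood estimator has an $(m,1)$-formula on some non-empty open set. Then the family is exponential of order at most $m$.*

For a family of order $K$ and $n\ge2K-1$, the least number of single sums is consequently $K$. Locating the maximum takes as many sums as determining the whole likelihood function, even when each sum is chosen in the light of the earlier ones. A non-exponential family needs at least $n/2$ sums. This is the right order, since $n\dim\mathcal X$ sums reproduce the data.

For $m=1$, Theorem 2 is a characterization of Gauss–Poincaré type, and the sample size three cannot be lowered. In the Cauchy location model, the estimator from two nearby observations is their mean.

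### 2.3 Individual parameters

Part of the estimator can be explicit in a non-exponential family. The next result says how this happens.

**Theorem 3.** *There is a finite vector $t=(t_1,\dots,t_c)$ of analytic functions on $\mathcal X$, depending only on the family, for which the following hold. Let $\hat\theta$ be regular on $\Omega$, let $\psi$ be analytic on $\Theta$, and suppose that $\psi(\hat\theta)$ has an $(m,k)$-formula on $\Omega$. Let $n\ge Cm^{2k+2}$, where $C$ depends only on $k$ and the family.*

*(i) On a dense open subset of $\Omega$, $\psi(\hat\theta)$ is locally a function of $\sum_jt(x_j)$.*

*(ii) Suppose that, for every $N$, there are $\theta_1,\dots,\theta_N$ such that $1$ and the $Np$ functions $s_i(\cdot,\theta_v)$ are linearly independent. Then $\psi$ is constant.*

## 3 Expression by radicals

Definition 2 permits arbitrary functions and limits the number of sums. The classical notion of a closed form makes the opposite choice.

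Let $u:\mathcal X\to\mathbb R^e$ be analytic. We say that the score is *rational* if $s(x,\theta)=\rho\{u(x),\theta\}$, where $\rho$ is a rational map whose denominator has no zero on $u(\mathcal X)\times\Theta$. An estimator on a connected open set is *expressible by radicals* if its components lie in a radical extension of

$$\mathbb F=\mathbb C\{u(x_1),\dots,u(x_n)\},$$

the field generated by the components of the $u(x_j)$. Equivalently, they are algebraic over $\mathbb F$ with solvable Galois group.

**Theorem 4.** *Let the score be rational. If a regular maximum likelihood estimator is expressible by radicals for one sample size $n\ge p+2\binom{p+6}{6}$, then the family is exponential.*

The threshold does not involve $u$. Any analytic functions of single observations may therefore be appended to $u$ and used in the formula. The converse is false, as the examples of Geiger et al. (2006) suggest in the discrete setting: a curved exponential family can lead to a general quintic.

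## 4 The Cauchy family on $S^d$

For $n\geq3$ distinct observations from (2), the maximum likelihood estimator $\hat\phi$ is unique and regular. It is the conformal barycentre of Douady and Earle (1986).

**Theorem 5.** *Let $d\ge1$.*

*(i) For $n=4$, put $\delta_{ij}=\|y_i-y_j\|$. Let $w_j$ be the product of the three distances between the observations other than $y_j$, let $\Pi$ be the product of all six distances, and let $S=\delta_{12}\delta_{34}+\delta_{13}\delta_{24}+\delta_{14}\delta_{23}$. Then*

$$\hat\phi=\frac{\sum_{j=1}^4w_jy_j}{\sum_{j=1}^4w_j+(2\Pi S)^{1/2}}.$$

*(ii) For $n\ge5$, $\hat\phi$ is not expressible by radicals in the coordinates of the observations.*

*(iii) Every $(m,1)$-formula for $\hat\phi$ has $m\ge n/2$. No non-constant analytic function of $\hat\phi$ has an $(m,k)$-formula when $n\geq Cm^{2k+2}$, where $C$ depends only on $d$ and $k$.*

The weights in (i) are those of Julia's covariant of a binary quartic, which corresponds to $d\le2$; see Stoll and Cremona (2003). For $d=1$, part (ii) and Hilbert's irreducibility theorem give rational samples on the line whose Cauchy estimate lies in no radical extension of $\mathbb Q$. This proves the conjecture of Okamura and Otobe (2021).

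## 5 Comparison with the von Mises–Fisher family

The von Mises–Fisher estimator on $S^d$ has a $(d+1,1)$-formula, and Theorem 2 shows that $d+1$ sums are necessary once $n\ge2d+1$. For the spherical Cauchy family, one scoring step from the moment estimator has a $(2d+2,1)$-formula and is asymptotically efficient (Kato and McCullagh, 2015). Theorem 5 shows that no bounded number of further steps, of any design allowed by Definition 2, reaches the exact maximum for all $n$. By Theorem 1, the same is true of every analytic non-exponential alternative to the von Mises–Fisher family.

The results have three limits. Analyticity of the model cannot simply be omitted, since the Laplace location estimator is the median. Discrete sample spaces are not covered. Infinite series and integrals are not counted as closed forms, and a nested sum counts once for each inner sum that is evaluated. Some such convention is needed: by Kolmogorov's (1957) theorem, $2n+1$ inner sums with continuous summands represent every continuous function of $n$ variables on a cube.

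# Supplementary Material

## S1 Preliminary results

We repeatedly use the fact that a $C^1$ map has locally constant rank on a dense open set.

Let $W$ be a finite-dimensional space of functions on a non-empty open set $Y\subset\mathcal X$. Write $r_W(\theta)$ for the dimension of the span of $s_1(\cdot,\theta),\dots,s_p(\cdot,\theta)$ modulo $W$. Call $\theta$ *$W$-regular* if it maximizes $r_W$ over $\Theta$.

**Lemma S1.** *The $W$-regular points form a dense open set. Near each of them there are analytic coordinates $\theta=(\gamma,\beta)$, ranging over a product of balls, such that $\dim\gamma=r_W$ and $\ell(\cdot,\theta)$ modulo $W$ depends only on $\gamma$. In these coordinates:*

- *$\ker d\gamma=\{a:a^Ts(\cdot,\theta)\in W\}$;*
- *for $W'\supset W$, $r_{W'}$ depends only on $\gamma$.*

*Proof.* Choose a basis $w_i$ of $W$ and points $y_i$ with $w_i(y_j)=\delta_{ij}$. Put

$$\tilde\ell(x,\theta)=\ell(x,\theta)-\sum_i\ell(y_i,\theta)w_i(x).$$

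Then $r_W(\theta)$ is the dimension of the span of the differentials at $\theta$ of the analytic functions $\tilde\ell(x,\cdot)$, $x\in Y$. It is therefore maximal on a dense open set. At a point of that set, take $r_W$ of these functions with independent differentials as the coordinates $\gamma$. All the others then have zero derivative in $\beta$, and the assertions follow. ∎

**Lemma S2.** *Let $\Phi:\Omega\to\mathbb R^e$ be $C^1$, and let $I$ be a set of indices with $n>|I|+e$. There are $j\notin I$, a non-empty open $\Omega'\subset\Omega$ and a connected open $Y\subset\mathcal X$ such that $x_j$ ranges over all of $Y$ on every level set of $(x_I,\Phi)$ in $\Omega'$.*

*Proof.* Take a point near which $(x_I,\Phi)$ has constant rank. Consider the images of the partial differentials of $\Phi$ with respect to $x_i$, $i\notin I$. At most $e$ of them suffice to span their sum. Choose $j\notin I$ outside this selection. Any displacement of $x_j$ can then be compensated by the selected observations, so $x_j$ is a submersion on the level set. The constant rank theorem completes the proof. ∎

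**Lemma S3.** *If $n>2p$, then after shrinking $\Omega$ there is a set $I$ of $p$ indices for which $x\mapsto(x_{I^c},\hat\theta)$ is a submersion.*

*Proof.* It suffices to show that $d\hat\theta$ has rank $p$ somewhere. Otherwise, by (4), there is a smooth unit vector $a(x)$ on some open set such that $a^Td_xs(x_j,\hat\theta)=0$ for all $j$. Apply Lemma S2 with $\Phi=(\hat\theta,a)$ and no fixed indices. For some $\theta$ and $a\neq0$, the function $a^Ts(\cdot,\theta)$ is then constant on $Y$, hence on $\mathcal X$. This contradicts (3). ∎

## S2 Proofs

### S2.1 Proof of Theorem 1

In an exponential family, (1) involves the data only through $\sum_jt(x_j)$. The first assertion follows from the implicit function theorem.

For the second, consider finite-dimensional spaces of analytic functions on $\mathcal X$ that contain the constants. Choose one, $W_0$, that minimizes $q=\max_\theta r_{W_0}(\theta)$, and let $1,t_1,\dots,t_c$ be a basis. If $q=0$, then $\ell(\cdot,\theta)-\ell(\cdot,\theta')\in W_0$ for all $\theta,\theta'$, and the family is exponential.

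Suppose that $q\ge1$. Near a $W_0$-regular point, Lemma S1 gives

$$\ell(x,\theta)=\lambda(x,\gamma)+\eta_0(\theta)+\sum_{i=1}^c\eta_i(\theta)t_i(x),\qquad\theta=(\gamma,\beta),\tag{S1}$$

where $\lambda$ is analytic and $\gamma$ ranges over a ball $\Gamma\subset\mathbb R^q$. Theorem 1 follows from the next proposition, since an estimator with a formula is constant wherever $T$ is.

**Proposition S1.** *Let $q\geq1$ and $n\ge Cm^{2k+2}$, where $C$ is sufficiently large in terms of $k$, $p$ and $c$. Let $T$ be an $(m,k)$-scheme on $\Omega$. Then $\Omega$ contains a $C^1$ submanifold on which $T$ is constant, $\hat\theta=(\hat\gamma,\hat\beta)$ takes values in a chart (S1), and $d\hat\gamma$ has rank $q$ at some point.*

The proof constructs many samples that the scheme cannot distinguish, by repeatedly doubling a block of observations. Such doubling is familiar from multiparty communication complexity (Babai et al., 1992). Each doubling multiplies the number of estimates by nearly two, while the number of constraints grows only polynomially.

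*Proof.* Let $w$ be the least positive integer with $2^w>wD$, where

$$L=(m+1)w+1,\qquad D=mL^{k-1}.$$

Put $R=4^w$ and $N=c+q^2R$. Then $w=O(\log2m)$ and $2^w\le2wD$, so $LN=O(m^{2k+2})$. We may thus assume that $n>2p+LN$.

Shrink $\Omega$ so that three things hold: Lemma S3 applies; $\hat\theta(\Omega)$ lies in a chart (S1); and each $h_{r,A}\{x_A;T_1(x'),\dots,T_{r-1}(x')\}$ is defined for all $x,x'\in\Omega$.

**Step 1: free lists.** For $b\in\mathcal X^N$ and a list $(\gamma_v)$ of points of $\Gamma$, consider the functions of $b$

$$\sum_{j=1}^Nt_i(b_j)\quad(1\le i\le c),\qquad\sum_{j=1}^N\frac{\partial\lambda}{\partial\gamma_i}(b_j,\gamma_v)\quad(1\le i\le q,\ \text{all }v).$$

Call the list *free at $b$* if their differentials at $b$ are linearly independent. Call $b$ *rich* if some list of length $qR$ is free at $b$.

Rich points exist. By the minimality of $q$ and Lemma S1, we can choose $\gamma_1,\dots,\gamma_{qR}$ successively so that $1$, the $t_i$ and the components of all $\partial_\gamma\lambda(\cdot,\gamma_v)$ are linearly independent. The differentials of these $N$ non-constant functions are linearly independent one-forms on $\mathcal X$. Some $N$ tangent vectors therefore give a nonsingular evaluation matrix, and their base points form a rich $b$. By analyticity, the rich points are open and dense in $\mathcal X^N$.

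At a rich point, a free list of length less than $R$ can be extended by one entry. To see this, work modulo the first $c$ differentials. The given list spans a space of dimension less than $qR$. This space cannot meet each of $qR$ independent subspaces nontrivially, so some entry of the long list can be appended. Repeating this and using analyticity gives:

> (∗) At a rich point, the extensions of a free list to a given length at most $R$ that remain free form a dense open set.

Choose $L$ disjoint blocks of $N$ observations outside the set $I$ of Lemma S3. By that lemma and (∗), there is a sample at which every block is rich and the one-entry list $(\hat\gamma)$ is free at every block. Fix all observations outside the blocks. Let the blocks vary in small neighbourhoods $B_1,\dots,B_L$ on whose product these properties persist.

**Step 2: configurations.** A *configuration* of depth $l<L$ and level $r\le m$ consists of:

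- values $a_i^0,a_i^1\in B_i$ for $i\le l$, giving $a^v=(a_1^{v_1},\dots,a_l^{v_l})$ for each word $v\in\{0,1\}^l$;
- functions $F_1,\dots,F_r$ on $B_1\times\dots\times B_L$, each a sum of $C^1$ terms that involve at most $k$ blocks;
- a non-empty $C^1$ submanifold $M\subset B_{l+1}\times\dots\times B_L$;
- a set $G\subset\{0,1\}^l$.

We require two properties.

(a) Each $F_i(a^v,\cdot)$, for $i\le r$ and $v\in\{0,1\}^l$, is constant on $M$. At each $z\in M$, the tangent space of $M$ is the common kernel of the differentials of these functions.

(b) For each $z\in M$, the list $\{\hat\gamma(a^v,z)\}_{v\in G}$ is free at every block of $z$.

Step 1 supplies a configuration with $l=r=0$, in which $G$ contains only the empty word.

Given a configuration and $z\in M$, let $\mathcal K$ be the space of displacements of block $l+1$ alone that are tangent to $M$. A term of $F_i$ involving that block involves at most $k-1$ earlier blocks. Hence the partial differential of $F_i(a^v,z)$ in block $l+1$ is a polynomial of degree at most $k-1$ in $v\in\{0,1\}^l$. As $v$ varies, these differentials span a space of dimension at most $(l+1)^{k-1}$. By (a), $\mathcal K$ has codimension at most $D$.

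Now displace block $l+1$, with current value $b$, so that $\sum_jt(b_j)$ is unchanged to first order. By (4) and (S1), the resulting change in $\hat\gamma_v=\hat\gamma(a^v,z)$ is

$$(J_v^{-1})_{\gamma\gamma}\sum_jd_x\partial_\gamma\lambda(b_j,\hat\gamma_v)\,db_j,$$

where $J_v$ is the observed information at $(a^v,z)$. The matrix $(J_v^{-1})_{\gamma\gamma}$ is invertible because $J_v$ is positive definite. By (b), displacements of the block therefore produce all changes in $(\hat\gamma_v)_{v\in G}$.

Those in $\mathcal K$ produce a subspace of codimension at most $D$. Such a subspace projects onto all but at most $D$ of the coordinates. Discarding the words to which the remaining coordinates belong, we obtain:

> (∗∗) There is $G_0\subset G$ with $|G\setminus G_0|\le D$ such that $(d\hat\gamma_v)_{v\in G_0}$ maps $\mathcal K$ onto $\mathbb R^{q|G_0|}$. If $r=0$, we may take $G_0=G$.

**Step 3: two operations.** A *cut* raises the level by adding any function $F_{r+1}$ of the permitted form. Take a point of $M$ near which the map $\{F_{r+1}(a^v,\cdot)\}_v$, restricted to $M$, has constant rank. Replace $M$ by a small piece of the level set through that point. Properties (a) and (b) are preserved.

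A *split* raises the depth, provided that $l\le L-2$ and $2|G|\le R$. Write $z=(a,y)$, where $a$ is block $l+1$. Shrink $M$ so that its projection to $y$ is a submersion onto a submanifold. Then

$$P=\{(a,a',y):(a,y)\in M,\ (a',y)\in M\}$$

is a manifold. Its tangent vectors are the triples whose two corresponding pairs are tangent to $M$.

Fix $(a,y)\in M$ and take $G_0$ from (∗∗). As $a'$ moves near $a$ with $(a',y)\in M$, the list $\{\hat\gamma(a^v,a',y)\}_{v\in G_0}$ covers an open set. By (∗), we can choose $a'$ so that the combined list

$$\{\hat\gamma(a^v,a,y),\ \hat\gamma(a^v,a',y)\}_{v\in G_0}$$

is free at every block of $y$. This property thus holds on a non-empty open subset of $P$.

Within that subset, choose a point near which the projection of $P$ to $(a,a')$ has constant rank. Take its first two coordinates as $a_{l+1}^0$ and $a_{l+1}^1$, and take a small piece of the fibre through it as the new $M$. A vector $\dot y$ is tangent to this fibre exactly when $(0,\dot y)$ is tangent to the old $M$ at both $(a^0_{l+1},y)$ and $(a^1_{l+1},y)$. So (a) holds at depth $l+1$, and (b) holds with $G$ replaced by $G_0\times\{0,1\}$.

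The constant value of each $F_i$ at a word is inherited by both extensions of that word.

**Step 4: conclusion.** Begin with $w$ splits at level zero, which give $|G|=2^w$.

Suppose inductively that $|G|=2^w$ and that $T_i(a^v,z)=\tau_i$ for all $i<r$, $v\in G$ and $z\in M$. Cut with

$$F_r(x)=\sum_Ah_{r,A}(x_A;\tau_1,\dots,\tau_{r-1}),$$

and then split $w$ times. The lists involved have length at most $4^w=R$. In total, at most $wD<2^w$ words are discarded. Hence some word in the initial $G$ retains all its $2^w$ extensions.

Replace $G$ by these extensions. They share a single value $\tau_r$ of $F_r$, and $T_r=F_r$ at the corresponding samples. This completes the induction.

After $m$ stages the depth is $L-1$, the vector $T(a^v,\cdot)$ is constant on $M$ for $v\in G$, and $|G|>D$. By (∗∗), there is $v\in G$ for which $d\hat\gamma$ has rank $q$ at a point of $\{a^v\}\times M$. ∎

### S2.2 Proof of Theorem 2

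After shrinking $\Omega$, we may assume that $T$ is a submersion. Indeed, a sum whose differential everywhere lies in the span of the earlier ones is locally a $C^1$ function of them, and can be removed. Then $\hat\theta=g(T)$ with $g$ of class $C^1$.

Write $T_r=\sum_ih_{ri}(x_i;T)$ and $h_i=(h_{1i},\dots,h_{mi})^T$. Differentiation gives

$$dT=U\sum_id_xh_i(x_i;T)\,dx_i,$$

where $U=U(x)$ is lower triangular with unit diagonal. Comparing with (4), we have for every $i$

$$d_xs(x_i,\hat\theta)=B\,d_xh_i(x_i;T),\qquad B=Jg'(T)U.\tag{S2}$$

Choose a set $I$ of at most $m$ indices such that the images of $d_xh_i$, $i\in I$, span $\mathbb R^m$, and shrink $\Omega$ so that this persists. The equations (S2) for $i\in I$ determine $B$ as a function of $(x_I,T)$.

Since $n>2m$, Lemma S2 applies with $\Phi=T$. It allows some $x_j$ to range over a connected open set $Y$ while $T$ and $B$ stay fixed. Integrating (S2), we find that

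$$s\{\cdot,g(\tau)\}-B\,h_j(\cdot\,;\tau)\quad\text{is constant on }Y.\tag{S3}$$

This holds for every $\tau$ in some open box, with $B$ evaluated at any sample in $\Omega'$ for which $T=\tau$.

For $0\le r\le m$, define

$$W_r=\operatorname{span}\{1,h_{1j}(\cdot;\tau),\dots,h_{rj}(\cdot;\tau)\},\qquad E_r=\operatorname{span}\{\partial g/\partial\tau_i:i>r\},$$

$$P_r=\{a\in\mathbb R^p:a^Ts\{\cdot,g(\tau)\}\in W_r\}.$$

The space $W_r$ depends only on $\tau_1,\dots,\tau_{r-1}$. Since $U$ is triangular, the last $m-r$ columns of $B$ span $JE_r$. Thus (S3) gives $P_r\supset(JE_r)^\perp$. As $J$ is positive definite, $(JE_r)^\perp$ is a complement of $E_r$, and so

$$P_r+E_r=\mathbb R^p.\tag{S4}$$

We claim that, for each $r$, some $\tau$ makes $g(\tau)$ a $W_r$-regular point. For $r=0$, every point is regular by (3) and analyticity.

Suppose the claim holds for some $r<m$, and take the coordinates $(\gamma,\beta)$ of Lemma S1 for $W_r$. Since $\ker d\gamma=P_r$, equation (S4) says that

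$$(\tau_{r+1},\dots,\tau_m)\mapsto\gamma\{g(\tau)\}$$

is a submersion. Varying these arguments changes neither $W_r$ nor $W_{r+1}$. Regularity for $W_{r+1}$ depends only on $\gamma$, and it holds for a dense set of $\gamma$. A small change in these arguments therefore achieves it, which proves the claim.

For $r=m$ we have $E_m=0$, so $P_m=\mathbb R^p$. Thus $r_{W_m}$ vanishes at a regular point, and hence on all of $\Theta$. Every difference $\ell(\cdot,\theta)-\ell(\cdot,\theta')$, restricted to $Y$, consequently lies in $W_m$. By analyticity, these differences and the constants span a space of dimension at most $m+1$ on $\mathcal X$. The family is exponential of order at most $m$. ∎

### S2.3 Proof of Theorem 3

Take $t$ as in §S2.1 and put $T_0=\sum_jt(x_j)$. If $q=0$, then $\hat\theta$ itself is locally a function of $T_0$. Otherwise, append $T_0$ to the scheme and apply Proposition S1, with a larger $C$.

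By (4) and (S1), $d\hat\theta$ maps $\ker dT_0$ into the $q$-dimensional space $J^{-1}(\mathbb R^q\times\{0\})$. At the point supplied by the proposition, the tangent space of the submanifold already maps onto this space. Since $\psi(\hat\theta)$ is constant on the submanifold, its differential vanishes on $\ker dT_0$ at that point.

The argument applies in every open subset of $\Omega$, so such points are dense. By continuity, the same conclusion holds wherever $dT_0$ has locally constant rank. This proves (i).

Under the hypothesis of (ii), take $N>\dim W$. One of the $N$ independent score spaces then meets $W$ trivially, so $\max r_W=p$ for every $W$. We may therefore take $W_0$ to be the constants, and $c=0$. Then $\psi(\hat\theta)$ is constant on an open set, and $\psi$ is constant by Lemma S3 and analyticity. ∎

### S2.4 Proof of Theorem 4

Suppose that the family is not exponential. We shall continue the estimator to a complex sample at which five critical points merge.

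Let $V$ be the complex space spanned by the constants and the functions $\theta\mapsto\ell(x,\theta)-\ell(x',\theta)$. It is infinite-dimensional. Call $\theta_0$ *generic* if, for every $k$, the space of $k$-jets of $V$ at $\theta_0$ has maximal dimension. Generic points form a countable intersection of dense open sets.

The following lemma is a form of the existence of characteristic directions for differential systems of infinite type.

**Lemma S4.** *For generic $\theta_0$ there is $\xi\in\mathbb C^p\setminus\{0\}$ such that, for every $k\geq1$, some member of $V$ has leading term $\{\xi^T(\theta-\theta_0)\}^k$ at $\theta_0$.*

*Proof.* Let $V_k$ consist of the degree-$k$ terms of those members of $V$ that vanish to order at least $k$ at $\theta_0$. We first show that $\partial_iV_{k+1}\subset V_k$.

Let $\varphi\in V$ vanish to order at least $k+1$. Take a finite-dimensional $V'\subset V$ that contains $\varphi$ and has the same $k$-jets at $\theta_0$ as $V$. The $k$-jet map on $V'$ has constant rank near $\theta_0$. Hence there is a smooth family $\varphi_\theta\in V'$, with $\varphi_{\theta_0}=\varphi$, whose $k$-jet at $\theta$ vanishes. Differentiate this identity in $\theta_i$. It shows that $\partial_i\varphi$ has the same $k$-jet at $\theta_0$ as $-\partial\varphi_\theta/\partial\theta_i\in V'$, which proves the inclusion.

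The homogeneous polynomials $Q$ of degree $k$ with $Q(\partial)V_k=0$ therefore form the graded pieces of an ideal. Since $V$ is infinite-dimensional and analytic, $V_k\neq0$ for infinitely many $k$. The projective Nullstellensatz gives a common zero $\xi\neq0$ of the ideal. Finally, $Q(\partial)(\xi^T\theta)^k=k!\,Q(\xi)=0$ for each such $Q$, so $(\xi^T\theta)^k\in V_k$ by duality. ∎

**Step 1: a suitable real sample.** Let $Z$ be the complex Zariski closure of $u(\mathcal X)$. It is irreducible, and $\mathbb F=\mathbb C(Z^n)$. By the *jet* of a function we now mean its Taylor terms of degrees one to six. Let $A(\theta)$ be the space of jets of $V$ at $\theta$, and put $N=\binom{p+6}6>\dim A(\theta)$.

Choose two disjoint blocks of $N$ observations outside the set $I$ of Lemma S3. The differentials in $x$ of the jet of $\ell(x,\cdot)$ span $A(\theta)$. By analyticity, Lemma S3 and Baire's theorem, there is a sample $x^0\in\Omega$ with these properties:

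- $\theta_0=\hat\theta(x^0)$ is generic;
- each $z_j^0=u(x_j^0)$ is a smooth point of $Z$;
- the jet at $\theta_0$ of the loglikelihood of each block, as a function of that block, has a differential whose image spans $A=A(\theta_0)$.

Translate so that $\theta_0=0$. Let $Z_0$ be the set of smooth points of $Z$ at which the denominator of $\rho(\cdot,0)$ is nonzero. For $z\in Z_0^n$, the form $\sum_j\rho(z_j,\theta)^Td\theta$ is closed, by Zariski density. It is therefore the differential of a holomorphic function $\ell_z$ near $0$. The jet $\Lambda(z)$ of $\ell_z$ is a regular function of $z$ with values in $\Lambda(z^0)+A$.

**Step 2: attainable jets.** By (3), the linear terms of $A$ fill $\mathbb C^p$. Let $A_0$ be the subspace of $A$ with zero linear term.

For each block, consider the variety on which the linear term of its contribution to $\Lambda$ keeps its initial value. This variety is smooth at the initial point; let $Z_1$ and $Z_2$ be the components through that point for the two blocks. Each maps dominantly to a translate of $A_0$. This remains true after restriction to the open subset where the full block differential is onto $A$.

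The sum of two dense Zariski-open subsets of $A_0$ is all of $A_0$. Hence every element of $\Lambda(z^0)+A_0$ equals $\Lambda(z^*)$ for some $z^*$ that has its two blocks in $Z_1\times Z_2$, has its other entries unchanged, and at which $d\Lambda$ is onto $A$.

The variety of pairs $(z,\theta)$ satisfying $\sum_j\rho(z_j,\theta)=0$ is smooth at $(z^0,0)$ and at $(z^*,0)$. These points are joined within it by a copy of the irreducible variety $Z_1\times Z_2$. They therefore lie on the same component $\mathcal I$, which is the only component through either point. Since $J$ is invertible, $\mathcal I$ is generically finite and dominant over $Z^n$, with function field $\mathbb F(\hat\theta)$.

**Step 3: a degenerate jet.** Take $\xi$ from Lemma S4. Since $V$ is closed under conjugation, the lemma holds for $\bar\xi$ too. Adding elements of $A_0$, we can change the Hessian $H_0=-J$ to $H_1=H_0+\epsilon\bar\xi\bar\xi^T$. We have

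$$\kappa=\xi^TH_1^{-1}\xi=\xi^TH_0^{-1}\xi-\epsilon(\xi^TH_0^{-1}\bar\xi)^2+O(\epsilon^2).$$

Definiteness gives $\xi^TH_0^{-1}\bar\xi\neq0$, so $\kappa\ne0$ for small $\epsilon\neq0$. A further addition gives the Hessian $H_1-\xi\xi^T/\kappa$. Its kernel is the line through $H_1^{-1}\xi$, on which $\xi^T\theta$ is not identically zero.

Take linear coordinates $(w,\zeta)$ with $w=\xi^T\theta$ and with this line as the $w$-axis. The Hessian is nondegenerate in $\zeta$. For a function $\varphi$ with this Hessian and zero gradient, solve $\partial_\zeta\varphi=0$ for $\zeta(w)$, and form the profile $\varphi\{w,\zeta(w)\}$. Apart from its constant term, the profile is $O(w^3)$.

The first variation of the profile in a direction $\chi$ is $\chi\{w,\zeta(w)\}$. Hence terms of degree above six do not affect the profile through degree six. Likewise, adding a function with leading term $aw^k$, $k\geq3$, changes the profile by $aw^k+O(w^{k+1})$. Apply Lemma S4 successively with $k=3,4,5,6$, and then Step 2. We obtain $z^*$ for which the profile of $\ell_{z^*}$ is, up to a constant, $w^6+O(w^7)$.

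**Step 4: monodromy.** For $z$ near $z^*$, Weierstrass preparation writes the derivative of the profile of $\ell_z$ as a unit times

$$w^5+c_4(z)w^4+\dots+c_0(z),\qquad c_i(z^*)=0.\tag{S5}$$

The differential $d\Lambda$ is onto $A$, and $A$ contains jets with leading terms $w,\dots,w^5$. The variation formula therefore shows that $(c_0,\dots,c_4)$ is a submersion at $z^*$.

The general quintic has monodromy group $S_5$ in every neighbourhood of zero. So (S5) has Galois group $S_5$ over the field of meromorphic germs at $z^*$.

Its roots are values of $\xi^T\theta$ at points of $\mathcal I$ above $z$. Hence (S5) divides the minimal polynomial of $\xi^T\hat\theta$ over $\mathbb F$. The Galois group of that polynomial has $S_5$ as a subquotient and is not solvable. ∎

### S2.5 Proof of Theorem 5

**(i)** Write $\langle\cdot,\cdot\rangle$ for the Lorentz product of signature $(+,-,\dots,-)$, and put

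$$\xi_j=(1,y_j),\qquad v=\frac{(1+\|\phi\|^2,\,2\phi)}{1-\|\phi\|^2}.$$

Then $\langle v,v\rangle=1$, and the loglikelihood is $-d\sum_j\log\langle\xi_j,v\rangle$ plus a constant.

Along a geodesic of the hyperboloid, $\langle\xi_j,v\rangle=\alpha_je^t+\beta_je^{-t}$ with $\alpha_j,\beta_j\ge0$. At most one $\alpha_j$ and at most one $\beta_j$ vanish. For $n\ge3$, the loglikelihood therefore has negative second derivative and tends to $-\infty$ in both directions. It has a unique stationary point, which is a regular maximum. This point is characterized by

$$\sum_j\frac{\xi_j}{\langle\xi_j,v\rangle}\propto v.$$

Now let $n=4$ and $v'=\sum_jw_j\xi_j$. We have $\langle\xi_i,\xi_j\rangle=\delta_{ij}^2/2$ and $w_1w_2\delta_{12}^2=\Pi\delta_{12}\delta_{34}$, with similar identities for the other pairs. Hence

$$w_i\langle\xi_i,v'\rangle=\Pi S/2\qquad(i=1,\dots,4).$$

Thus $v'$ satisfies the stationarity condition, and $\langle v',v'\rangle=2\Pi S$. Normalizing $v'$ and solving for $\phi$ gives the formula.

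**(ii)** Stereographic projection is birational in both the data and the parameter (Kato and McCullagh, 2015, §3). It turns the likelihood into

$$\prod_j\left(\frac{\sigma}{\sigma^2+\|x_j-\mu\|^2}\right)^d,\qquad x_j,\mu\in\mathbb R^d,\ \sigma>0.$$

First let $d=1$, and put $\theta=\mu+i\sigma$ and $P(z)=\prod_j(z-x_j)$. As in Okamura and Otobe (2021), the likelihood equations say that $\{\theta,\bar\theta\}$ is a two-cycle of

$$R(z)=z-nP(z)/P'(z).$$

Regard $P$ as a binary form of degree $n$. Then $R=(-P_Y:P_X)$ is Möbius equivariant, and it has degree $n-1$ when $P$ has distinct roots.

The fixed points of $R$ are the $n$ roots of $P$, each with multiplier $1-n$. For $P=z^n-1$ we have $R=z^{1-n}$, and all $(n-1)^2+1$ fixed points of $R\circ R$ are simple. A general $P$ therefore has

$$\nu=(n-1)(n-2)/2$$

two-cycles. Let $G$ be their Galois group over the field of coefficients of $P$. It equals the monodromy group, which we study through incidence varieties, as in Harris (1979).

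*The group $G$ is primitive.* The pair $\{0,\infty\}$ is a cycle exactly when the coefficients of $X^{n-1}Y$ and $XY^{n-1}$ in $P$ vanish. By equivariance, the zeros of linear forms $L,L'$ form a cycle exactly when $P$ is apolar to the pencil

$$LL'(\alpha L^{n-2}+\beta L'^{\,n-2}).$$

These are two linear conditions on $P$. The incidence variety is thus irreducible, and $G$ is transitive.

Distinct cycles are disjoint. Two disjoint pairs impose four independent conditions unless their pencils share a nonzero form. A shared form has $\alpha\beta\ne0$ in both pencils, since otherwise it would have a multiple root belonging to both pairs. Its $n$ distinct roots are then invariant under two rotations of order $n-2\ge3$ with different axes.

The finite Möbius group preserving these roots must be tetrahedral, octahedral or icosahedral, so $n-2\le5$. The only orbits of these groups with at most seven points have four or six points. Hence $n=6$, the roots form an octahedron, and the two pairs are harmonic.

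For $n\ne6$, the incidence variety for two distinct cycles is therefore an open subset of a vector bundle over an irreducible base. So $G$ is doubly transitive.

For $n=6$, the same argument applies separately to non-harmonic pairs and to harmonic pairs, the latter forming a single Möbius orbit. Thus $G$ has at most two orbits on ordered pairs of distinct cycles.

Suppose it has two. At $P=z^6-1$, the cycle $\{0,\infty\}$ is harmonic with exactly three cycles, namely $\{z,-z\}$ with $z^6=-1$. Those that stay harmonic with it under all small perturbations of $P$ form a non-empty set, invariant under $z\mapsto e^{i\pi/3}z$. So all three do. The stabilizer of a cycle then has orbits of sizes $1,3,6$. Neither $1+3$ nor $1+6$ divides $\nu=10$, so $G$ is again primitive.

*Passing to the observations.* Let $H$ be the Galois group over $\mathbb C(x_1,\dots,x_n)$. It is normal in $G$, because this field is Galois over the field of coefficients.

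We show that $H$ is transitive. By equivariance, it suffices to show that the ordered samples with cycle $\{0,\infty\}$ form an irreducible variety. They satisfy $\sum_jx_j=\sum_jx_j^{-1}=0$. Put $a=\sum_{j\ge3}x_j$ and $b=\sum_{j\geq3}x_j^{-1}$. Eliminating $x_1$ gives

$$bx_2^2+abx_2+a=0.$$

For $n\ge5$, $a$ is a prime of the Laurent polynomial ring in $x_3,\dots,x_n$ that does not divide $b$. Eisenstein's criterion proves irreducibility.

If $H$ were solvable, it would have a nontrivial characteristic elementary abelian subgroup. This subgroup would be normal in the primitive group $G$, hence transitive, and $\nu$ would be a prime power. But for $n\ge5$, $\nu$ is a product of two coprime integers greater than one. So $H$ is not solvable. Since $H$ is transitive, it is the Galois group of the normal closure of the field generated by $\hat\mu$ and $\hat\sigma^2$. This proves (ii) for $d=1$.

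*Higher dimensions.* The estimator is analytic near a sample of distinct points on the first coordinate axis. For samples on that axis, it equals the univariate estimator.

Setting the other coordinates to zero, one at a time, defines a place of $\mathbb C(x)(\hat\mu,\hat\sigma)$. This place has residue field $\mathbb C(x_{11},\dots,x_{n1})$ on $\mathbb C(x)$, and it sends the estimator to the univariate one. Extend it to the Galois closure. The residue extension is Galois, and its group is a quotient of the decomposition group. Solvability in dimension $d$ would thus imply solvability for $d=1$.

**(iii)** For $a\neq0$, the function $a^Ts(y,\phi)$ is non-constant. It is an affine function of $y$ divided by $1+\|\phi\|^2-2\phi^Ty$. On the complex projective quadric containing $S^d$, it therefore has a pole on the hyperplane section defined by this denominator, and nowhere else.

For distinct $\phi$, these sections have no common component. They are distinct irreducible quadrics if $d\ge2$, and disjoint pairs of points if $d=1$. Hence the score spaces at distinct parameter values are linearly independent modulo constants.

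The family is consequently not exponential, and it satisfies the hypothesis of Theorem 3(ii). Theorems 2 and 3 give the two assertions. ∎
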